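# Capacity region of the two-user bosonic multiple-access channel to within a square-root-logarithmic gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterizes the classical capacity region of the two-user bosonic multiple-access channel, in which two photon-limited transmitters are combined on a beam splitter. We give an explicit pentagon that approximates the region for every transmissivity. The gap is $O(1+\sqrt{\log P})$ bits, where $P$ is one plus the smaller photon budget, and this order cannot be improved for that pentagon. The gap is a constant whenever $P$ is at most a fixed power of the inverse transmissivity. As a consequence we obtain the generalized degrees-of-freedom region, in which the rate of the weakly coupled user follows a staircase. The inner bound uses non-Gaussian states with grid structure on several scales. The outer bound uses a reflection symmetry of the entropy of a pure state under additive noise. Gaussian encodings, including multimode squeezing, can lose half of the rate of one user, so they do not achieve the capacity region. We also find the exact region in a weak-coupling limit.

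## I. Introduction

Gaussian states achieve the classical capacity of the basic point-to-point optical links. This is known for pure loss [2], for phase-insensitive channels [3], and, since recently, for every single-mode Gaussian channel [4]. The proof of the entropy photon-number inequality [5] has also settled the degraded pure-loss broadcast channel. The multiple-access channel (MAC) has remained open. Its quantum noise is not fixed by the channel, because the state sent by each user is the environment seen by the other.

Yen and Shapiro [1] studied the bosonic MAC in 2005. They showed that coherent states achieve the sum capacity and that squeezed states improve the individual rates. They also gave an outer bound by letting each user bypass the beam splitter. For a fixed transmissivity $\eta$, their inner and outer bounds agree to first order as the photon numbers grow. However, the additive gap between them is unbounded as $\eta\to0$. Later work extended these bounds to thermal noise [6] and to more general Gaussian MACs [7]. To our knowledge, it has not been determined whether Gaussian encodings achieve the capacity region, or whether the individual bounds of [1] have the right order uniformly in $\eta$.

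If one user sends no message, the MAC becomes a channel with a passive helper [8]. Non-Gaussian helper states are known to be useful for sending *quantum* information. Fock states give a positive quantum capacity at arbitrarily small $\eta$ [9], and ideal Gottesman–Kitaev–Preskill (GKP) states [11], which have infinite energy, allow perfect transmission at suitable rational $\eta$ [10]. These results do not describe the classical rate region under photon constraints.

Following the approach used for the classical interference channel [13], we look for an approximation that is uniform in all channel parameters. Our contributions are as follows.

- We approximate the capacity region by an explicit pentagon (Theorem 1). Both the coding scheme and the outer bound are new, and the converse allows codewords that are entangled across channel uses. We also show that the order of the gap is sharp (Theorem 4).
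- We determine the region of Gaussian encodings to within a constant (Theorem 2). It can lie arbitrarily far inside the capacity region.
- We obtain the exact capacity region in the limit of weak coupling and fixed received powers, when the weakly coupled user delivers more than one photon per use (Theorem 3).

Section II introduces the model. Section III states the results, and Section IV interprets them and gives numerical examples. Section V concludes. The proofs are in the appendices.

## II. System model

### A. Preliminaries of bosonic modes

Logarithms are to base 2, and $\log^+x=\max(0,\log x)$. All constants implied by $O(\cdot)$ are absolute. We write $S$, $H$ and $h$ for von Neumann, Shannon and differential entropy. The following facts are standard [15].

A mode has quadratures $q,p$ with $[q,p]=i$, and photon number $(q^2+p^2-1)/2$. An $n$-mode state with mean photon number $nN$ has entropy at most $ng(N)$, where
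$$g(x)=(x+1)\log(x+1)-x\log x .$$
The function $g$ is increasing, concave and subadditive, with $g(1)=2$ and $g(2)<3$. It satisfies
$$\log(1+x)\le g(x)\le\log^+x+2 .$$
Entropy is continuous on sets of states with bounded mean photon number.

Let $\Lambda_\lambda$ be the pure-loss channel of transmissivity $\lambda$, and $\mathcal A_G$ the quantum-limited amplifier of gain $G$. Let $\mathcal N_t$ be the channel that displaces each quadrature by an independent centered Gaussian variable of variance $t$. Then
$$\mathcal N_t=\mathcal A_{1+t}\circ\Lambda_{1/(1+t)},\tag{1}$$
and $\mathcal N_t$ is entanglement breaking for $t\ge1$. These channels act independently on each mode of a multimode state. For an $n$-mode state $\rho$ of finite energy, define the *entropy profile*
$$\sigma_\rho(t)=\tfrac1n S(\mathcal N_t(\rho)),\qquad t\ge0 .$$

### B. System description

Users 1 and 2 control modes $A$ and $B$, with annihilation operators $\hat a$ and $\hat b$. The receiver observes the mode $C$ given by
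$$\hat c=\sqrt\eta\,\hat a+\sqrt{1-\eta}\,\hat b .$$
The other output $E$ of the beam splitter is discarded.

A code of length $n$ assigns an arbitrary $n$-mode state to each message of each user. The messages are independent and uniform, and the users share no entanglement. The mean photon number of user $i$, averaged over its messages, is at most $nN_i$. The receiver may use any joint measurement. The capacity region $\mathcal C$ is the closure of the set of rate pairs achievable with vanishing average error probability.

By symmetry we may take $\eta\le1/2$. At $\eta=1/2$ the bounds (3) and (4) below already differ by at most one bit, so we assume $0<\eta<1/2$. Put
$$\beta=\frac{1-\eta}{\eta},\qquad \ell=\log\beta,\qquad P_i=1+N_i,\qquad N_C=\eta N_1+(1-\eta)N_2 .$$

We use the coding theorem of [14], extended to bosonic modes as in [1]. Given independent finite ensembles, indexed by $X$ and $Y$, that meet the photon constraints, every nonnegative pair with
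$$R_1\le I(X;C|Y),\qquad R_2\le I(Y;C|X),\qquad R_1+R_2\le I(XY;C)\tag{2}$$
belongs to $\mathcal C$. The same holds for ensembles on $n$ modes, after dividing by $n$.

It is shown in [1] that coherent states achieve
$$R_1\le g(\eta N_1),\qquad R_2\le g((1-\eta)N_2),\qquad R_1+R_2\le g(N_C),\tag{3}$$
and that every achievable pair satisfies
$$R_1\le g(N_1),\qquad R_2\le g(N_2),\qquad R_1+R_2\le g(N_C).\tag{4}$$

**Definition 1.** Two regions are *within $\Delta$ bits* if, for every $(R_1,R_2)$ in either one, the pair $((R_1-\Delta)^+,(R_2-\Delta)^+)$ lies in the other.

## III. Boundary of the capacity region

We first reduce the problem to one parameter. Let $P_s=\max(P_1/\beta,P_2)$ and
$$\mathcal P(r)=\{(R_1,R_2)\ge0:\ R_1\le r,\ \ R_2\le\log P_2,\ \ R_1+R_2\le\log P_s\}.$$
The regions (3) and (4) are within $O(1)$ bits of $\mathcal P(r_0)$ and $\mathcal P(r_\infty)$, respectively, where
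$$r_0=\log^+(P_1/\beta),\qquad r_\infty=\log\min(P_1,P_s),\qquad 0\le r_\infty-r_0\le\ell .\tag{5}$$
It remains to locate the correct value of $r$ and to show that it is compatible with the full sum rate.

The outer bound rests on a symmetry between weak and strong noise.

**Lemma 1.** *Let $\psi$ be a pure $n$-mode state with mean photon number $nN<\infty$. Then*
$$|\sigma_\psi(t)-\sigma_\psi(1/t)-\log t|\le2\qquad(t>0),\tag{6}$$
$$\sigma_\psi(t)\le g(tN)+3\qquad(0<t\le1).\tag{7}$$

*Proof.* See Appendix A.

An increment of $\sigma_\psi$ measures how much information about displacements the state can carry in a given range of scales. By (6), a state that carries information in one range cannot also do so in the reciprocal range. Both codewords are subject to this restriction, but the beam splitter shifts their scales by a factor $\beta$. Combining the two restrictions gives the following bound.

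**Lemma 2.** *For every integer $k\ge0$ and every $\gamma\in[0,1]$, all achievable pairs satisfy*
$$R_1\le k(\ell+4)+g\!\left(\frac{N_1}{\beta^{k+1-\gamma}}\right)+g\!\left(\frac{N_2}{\beta^{k+\gamma}}\right)+3 .\tag{8}$$

*Proof.* See Appendix B.

For the inner bound, each user displaces a fixed *seed* state. Consider single-mode seeds with zero mean quadratures and mean photon numbers $n_1,n_2$. Let $Z_q$ have the law of $q_B+q_A/\sqrt\beta$ in the product of the seeds, and define $Z_p$ in the same way. With $G_s$ an independent centered Gaussian variable of variance $s$, put
$$J(s)=I(G_s;G_s+Z_q)+I(G_s;G_s+Z_p).$$

**Lemma 3.** *If $n_1+\beta s_1\le N_1$ and $n_2+s_2\le N_2$, then every nonnegative pair with $R_1\le J(s_1)$ and $R_1+R_2\le J(s_2)$ belongs to $\mathcal C$.*

*Proof.* See Appendix C.

The two quadratures can therefore be designed as separate classical channels, although they cannot be measured together. We need seeds whose noises align in both quadratures and leave gaps in which user 1 can signal.

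**Lemma 4.** *Let $\beta\ge100$, let $L\ge0$ be an integer, and let $M_1,M_2\in[\beta^L,\beta^{L+1}]$. There are seeds with $n_i=O(M_i)$ such that*
$$J(M_1/\beta)\ge\log\frac{M_1M_2}{\beta^{L+1}}-O(L+1),\qquad J(s)\ge\log s-O(L+1)\quad\text{for all }s>0 .$$

*Proof.* See Appendix D.

These lemmas give our main result.

**Theorem 1.** *Let $k=\lfloor\log\min(P_1,P_2)/\ell\rfloor$ and*
$$r^\star=\log\min\left\{P_1,\ P_s,\ \max\left(\beta^k,\frac{P_1P_2}{\beta^{k+1}}\right)\right\}.\tag{9}$$
*Then $\mathcal C$ and $\mathcal P(r^\star)$ are within $O(1+\min(k,\ell))$ bits. In particular, they are within $O\big(1+\sqrt{\log\min(P_1,P_2)}\big)$ bits, uniformly in $\eta$.*

*Proof.* See Appendix E.

We next compare with Gaussian encodings. Let $\mathcal C_G$ be the region achievable when every codeword of user 2 is a mixture of $n$-mode Gaussian states. User 1 remains unrestricted.

**Theorem 2.** *Every pair in $\mathcal C_G$ satisfies, for all $t>0$,*
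$$R_1\le g\!\left(\frac{N_1}{1+\beta t}\right)+g\!\left(\sqrt{(t+\tfrac12)^2+2tN_2}-\tfrac12\right).\tag{10}$$
*Moreover, $\mathcal C_G$ is within $O(1)$ bits of $\mathcal P(r_G)$, where*
$$r_G=\log\min\left\{P_1,\ \max\left(1,\ P_1/\beta,\ \sqrt{P_1P_2/\beta}\right)\right\}.$$
*Displaced single-mode squeezed states at both users attain this approximation.*

*Proof.* See Appendix F.

When $\eta N_2$ is small, a different scheme makes the gap vanish.

**Theorem 3.** *Suppose $N_1\ge\beta$. Then $\mathcal C$ contains every nonnegative pair with*
$$R_2\le g((1-\eta)N_2)-g(\eta N_2),\qquad R_1+R_2\le g(N_C)-g(\eta N_2).$$
*Hence $\mathcal C$ is within $2g(\eta N_2)$ bits of the region (4). If $\eta\to0$ with $N_2$ fixed and $\eta N_1\to s>1$, then $\mathcal C$ converges to*
$$\{(R_1,R_2)\ge0:\ R_2\le g(N_2),\ \ R_1+R_2\le g(s+N_2)\}.$$

*Proof.* See Appendix G.

Finally, the gap in Theorem 1 cannot be replaced by a constant.

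**Theorem 4.** *Let $k\ge2$ be an integer, $\ell=40k$, and $P_1=P_2=P=\beta^k$, so that $r^\star=\log P=40k^2$. Every achievable pair satisfies*
$$R_1\le r^\star-(k-21)/2 .$$
*Together with Theorem 1, this shows that the largest achievable $R_1$ is $\log P-\Theta(\sqrt{\log P})$ as $k\to\infty$.*

*Proof.* See Appendix H.

## IV. Discussion and numerical examples

### A. Generalized degrees of freedom

Let $P_i=\beta^{a_i}$ with fixed $a_i\ge0$, and let $\eta\to0$. Then $k=\lfloor\min(a_1,a_2)\rfloor$ is fixed and the gap in Theorem 1 is bounded. The normalized rates $d_i=R_i/\ell$ therefore fill exactly the region
$$d_1\le\min\{a_1,\ \max(k,\ a_1+a_2-k-1)\},\qquad d_2\le a_2,\qquad d_1+d_2\le\max(a_1-1,a_2).$$
For $a_1=a_2=a$, with fractional part $\{a\}$, the largest $d_1$ is as follows.

| | Formula | $a=\frac12$ | $a=1$ | $a=\frac32$ | $a=2$ |
|---|---|---|---|---|---|
| Coherent states | $(a-1)^+$ | 0 | 0 | 1/2 | 1 |
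| Gaussian encodings | $(a-\frac12)^+$ | 0 | 1/2 | 1 | 3/2 |
| **Capacity** | $\lfloor a\rfloor+(2\{a\}-1)^+$ | **0** | **1** | **1** | **2** |
| Outer bound (4) | $a$ | 1/2 | 1 | 3/2 | 2 |

The capacity curve alternates between slopes 0 and 2. It meets the outer bound (4) only at integer $a$. It meets the Gaussian curve only for $a\le1/2$ and at half-integers. For $1/2<a\le1$, it is exactly twice the Gaussian value.

### B. Why squeezing is not enough

By squeezing, user 2 removes its noise from one quadrature and puts it in the other. User 1 then gains in a single real dimension. The seeds of Lemma 4 divide phase space by *scale*: in both quadratures, ranges occupied by noise alternate with ranges left free. The spacings are powers of $\beta$, so the beam splitter maps the occupied ranges of user 1 onto those of user 2. No arithmetic condition on $\eta$ is needed.

The advantage appears at finite parameters. For $\eta=10^{-3}$ and $N_1=N_2=10^3$, Theorem 3 achieves $R_1>9.40$ bits, whereas (10) with $t=1$ limits all Gaussian encodings to $R_1<8.93$ bits. For $\eta=10^{-6}$ and $N_1=N_2=10^6$, the corresponding values are $19.37$ and $13.91$ bits.

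### C. Relationship to previous work

Our results are consistent with the first-order optimality of squeezing at fixed $\eta$ found in [1], since $r^\star-r_G\le\ell$. Taking a single message for user 2, Theorem 1 also approximates the energy-constrained passive-helper classical capacity of [8].

Several ingredients come from earlier work. Separating signal and interference along real and imaginary parts is the idea of asymmetric complex signaling [20]. Reasoning by signal level follows [19], and constellations built from powers of a channel gain are used in real interference alignment [18]. The seeds are multiscale versions of GKP states [11], whose sensitivity to both quadratures was studied in [12]. The interpretation of entropy increments as Holevo informations, and the Stam-type argument in Appendix H, follow [17]. Theorem 3 relies on the entanglement-of-assistance theorem of [16].

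## V. Conclusion

We have determined the capacity region of the two-user bosonic MAC up to a gap of sharp worst-case order, and hence its generalized degrees of freedom. Gaussian encodings are suboptimal by an unbounded amount, and the Yen–Shapiro outer bound is loose by an unbounded amount. We have not determined the exact region at general finite parameters, and we have not optimized the constants.

## Appendix A: Proof of Lemma 1

The channels $\Lambda_{1/(1+t)}$ and $\Lambda_{t/(1+t)}$ are complementary up to a phase rotation. Since $\psi$ is pure, their outputs have the same entropy, say $ns_0$. We claim that
$$\log(1+t)\le\sigma_\psi(t)-s_0\le g(1+t).\tag{11}$$
Replacing $t$ by $1/t$ leaves $s_0$ unchanged. Since $g(1+t)\le\log(1+t)+2$, subtracting the two versions of (11) gives (6). Also $s_0\le g(tN/(1+t))$, and $g(1+t)<3$ for $t\le1$, which gives (7).

The lower bound in (11) follows from (1) and the entropy gain $S(\mathcal A_G(\rho))\ge S(\rho)+n\log G$ of [21]. To recall its proof, let $\tau_x$ be the $n$-mode thermal state with $x$ photons per mode. Then $\mathcal A_G(\tau_x)=\tau_{x'}$ with $1+x'=G(1+x)$. For $\rho$ of finite energy,
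$$D(\rho\|\tau_x)=-S(\rho)+n\log(1+x)+o(1)\qquad(x\to\infty),$$
and monotonicity of relative entropy gives the inequality.

For the upper bound, dilate (1) using vacuum modes $v_1,v_2$ for each input mode $\hat a$. The output of the loss channel and the two environment modes are
$$f=\frac{\hat a+\sqrt t\,v_1}{\sqrt{1+t}},\qquad e_1=\frac{\sqrt t\,\hat a-v_1}{\sqrt{1+t}},\qquad e_2=\sqrt t\,f^\dagger+\sqrt{1+t}\,v_2 .$$
The global state is pure, so
$$n\sigma_\psi(t)=S(E_1E_2)=ns_0+S(E_2|E_1).$$
Apply heterodyne detection to $E_1$. Its outcome is $z=e_1+v_3^\dagger$, where $v_3$ is another vacuum mode. Displacing $E_2$ by $-\bar z$ produces the mode
$$e_2-z^\dagger=\sqrt{1+t}\,(v_1^\dagger+v_2)-v_3,$$
whose mean photon number is $1+t$ for every input. Measuring the conditioning system cannot decrease conditional entropy. Conditional displacement does not change it, and discarding the outcome cannot decrease it. Hence $S(E_2|E_1)\le ng(1+t)$. ∎

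## Appendix B: Proof of Lemma 2

Fix a code of length $n$. Decompose each codeword into pure states, and let $X$ and $Y$ consist of the respective message and decomposition index. They are independent. Adding these indices cannot decrease the conditional Holevo information of user 1, so Fano's inequality and the Holevo bound give
$$R_1\le\chi+o(1),\qquad \chi=\tfrac1nI(X;C|Y).$$
Denote the pure inputs by $\phi_X,\psi_Y$ and the output by $\rho_{XY}$. Define
$$a(t)=\mathbb E\,\sigma_{\phi_X}(\beta t),\qquad b(t)=\mathbb E\,\sigma_{\psi_Y}(t),\qquad c(t)=\mathbb E\,\sigma_{\rho_{XY}}((1-\eta)t).$$

Noise of variance $\beta t$ on $A$, or of variance $t$ on $B$, produces noise of variance $(1-\eta)t$ on $C$. Moreover, $n[\sigma_\rho(t')-\sigma_\rho(t)]$ is the Holevo information of Gaussian displacements of variance $t'-t$ applied to $\mathcal N_t(\rho)$. Data processing therefore gives
$$0\le c(t')-c(t)\le\min\{a(t')-a(t),\ b(t')-b(t)\},\qquad 0\le t\le t'.\tag{12}$$

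Let $\widetilde C$ be the output after $\mathcal N_{(1-\eta)t}$. Random displacements do not decrease entropy, so
$$n\chi\le S(\widetilde C|Y)-S(C|XY)=I(X;\widetilde C|Y)+n[c(t)-c(0)].$$
Given $Y$, the system $\widetilde C$ is obtained by processing $\mathcal N_{\beta t}(\phi_X)$, and hence, by (1), by processing $\Lambda_{1/(1+\beta t)}(\phi_X)$. Thus
$$\chi\le g\!\left(\frac{N_1}{1+\beta t}\right)+c(t)-c(0).\tag{13}$$
For $t\le1$, equations (12) and (7), with $b(0)=0$ and the concavity of $g$, give
$$c(t)-c(0)\le b(t)\le g(tN_2)+3 .\tag{14}$$

For an interval $I=[u,u']$, put $\nu(I)=c(\beta^{u'})-c(\beta^u)$. Apply (12), and then apply (6) at both endpoints. Using $b$ for the first inequality and $a$ for the second, we obtain
$$\nu(I)+\nu(-I)\le|I|\ell+4,\qquad \nu(I)+\nu(-2-I)\le|I|\ell+4 .\tag{15}$$
The second reflection is $u\mapsto-2-u$ because $a(\beta^u)$ is a profile evaluated at $\beta^{u+1}$.

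Now tile $[-k-\gamma,\,k-\gamma]$ by $2k$ intervals centered at the integers $-k,\dots,k-1$.

- Those centered at $-k,-k+2,\dots,k-2$ have length $2\gamma$. This family is invariant under $u\mapsto-2-u$.
- Those centered at $-k+1,-k+3,\dots,k-1$ have length $2(1-\gamma)$. This family is invariant under $u\mapsto-u$.

Sum the appropriate inequality in (15) over each family and divide by two. The result is
$$\nu([-k-\gamma,\,k-\gamma])\le k\ell+4k .$$
Combining this with (13) at $t=\beta^{k-\gamma}$ and (14) at $t=\beta^{-k-\gamma}$ proves (8). ∎

## Appendix C: Proof of Lemma 3

User 1 displaces its seed by $\sqrt\beta\,(X_q,X_p)$, and user 2 displaces its seed by $(Y_q,Y_p)$. The four variables are independent. They are centered Gaussian variables of variances $s_1,s_1,s_2,s_2$, rounded toward zero on a finite symmetric grid. The photon constraints then hold.

Independence and the chain rule give
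$$I(X_qX_p;C|Y)=I(X_q;C|Y)+I(X_p;C|X_qY)\ge I(X_q;C|Y)+I(X_p;C|Y).$$
We bound the two terms using different measurements. Measuring $q_C/\sqrt{1-\eta}$ gives $X_q+Y_q+Z_q$, so the first term is at least $I(X_q;X_q+Z_q)$. Measuring $p_C$ bounds the second term by $I(X_p;X_p+Z_p)$ in the same way.

The same argument applies to $I(Y;C|X)$, and $I(XY;C)\ge I(Y;C|X)$. Now use (2), refine and enlarge the grid, and apply the lower semicontinuity of classical mutual information. ∎

## Appendix D: Proof of Lemma 4

### 1) The seeds

For an integer $L\ge0$ and $M\in[\beta^L,\beta^{L+1}]$, put
$$d_j=\beta^{j-L/2}\quad(0\le j\le L),\qquad \mu=\sqrt{M/\beta^L},\qquad w=\frac1{4\sqrt M}.$$
Let $m_j=\lceil\sqrt\beta\,\rceil$ for $j<L$, and $m_L=\lceil\mu\rceil$. Define
$$\omega_m(u)=m^{-1/2}\cos\frac{\pi u}{2m}\quad(u\in\mathbb Z,\ |u|\le m),\qquad f(x)=w^{-1/2}\cos\frac{\pi x}{2w}\quad(|x|\le w),$$
both extended by zero. They have unit norm and vanish at the endpoints, and
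$$\sum_u\omega_m(u)\,\omega_m(u-1)=\cos\frac{\pi}{2m}.$$
The seed $\psi_{L,M}$ has the position wave function
$$\psi_{L,M}(x)=\sum_{u_0,\dots,u_L}\ \prod_{j=0}^L\omega_{m_j}(u_j)\ f\Big(x-\sum_{j=0}^Ld_ju_j\Big).$$
We also define $\psi_{-1,1}=f$ with $w=1/4$. These functions are real and even, so their mean quadratures vanish.

Since $\beta\ge100$, for each $j\le L$ we have
$$\sum_{i<j}2m_id_i\le\frac{4\sqrt\beta}{\beta-1}\,d_j\le\frac{d_j}2 .\tag{16}$$
Distinct digit vectors with $|u_j|\le m_j$ therefore give centers at distance at least $d_0/2\ge2w$. The corresponding translates of $f$ have supports with disjoint interiors. This has three consequences.

1. The state is normalized, and $q$ has the law of $\sum_jd_ju_j+\xi$, with independent digits $|u_j|\le m_j$ and $|\xi|\le w$.
2. We have $\mathbb E\,p^2=\|f'\|^2=4\pi^2M$ and $|q|=O(\sqrt M)$. The mean photon number is thus $O(M)$.
3. Translation by $d_j$ shifts the digit $u_j$ by one. It stays in the range $|u_j|\le m_j$, because $\omega_m(\pm m)=0$. Hence $\mathbb E\cos(d_jp)=\cos(\pi/2m_j)$.

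Write $\|x\|_*$ for the distance from $x$ to $2\pi\mathbb Z$. Since $1-\cos x\ge2\|x\|_*^2/\pi^2$, the third property gives
$$\mathbb E\|d_jp\|_*^2=O(m_j^{-2}).\tag{17}$$

User 2 uses $\psi_{L,M_2}$, and from now on $d_j,m_j,\mu,w$ refer to this state. User 1 uses $\psi_{L-1,\beta^L}$, which has $O(\beta^L)=O(M_1)$ photons. Its spacings are $d'_j=\sqrt\beta\,d_j$ for $0\le j<L$, its digit ranges all equal $\lceil\sqrt\beta\,\rceil$, and its width is $w'=\beta^{-L/2}/4$.

### 2) Structure of the noise

We show that for each $Z\in\{Z_q,Z_p\}$ there are an integer variable $T$, determined by the noise, and a constant $\lambda\in\{1,2\pi\}$ such that
$$H(T)\le\log\mu+O(1),\qquad h(Z|T)\le-\log\mu+O(L+1),\qquad |Z-\lambda\beta^{L/2}T|=O(\beta^{L/2}).\tag{18}$$
We use two standard maximum-entropy bounds. A real variable $U$ has $h(U)\le\frac12\log\mathbb EU^2+O(1)$. An integer variable $T$ and a real variable $\hat T$ satisfy
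$$H(T|\hat T)\le\tfrac12\log\big(1+\mathbb E(T-\hat T)^2\big)+O(1).\tag{19}$$

*Position.* The digits of the two users align:
$$Z_q=d_Lu_L+\sum_{j<L}d_j(u_j+u'_j)+\xi+\xi'/\sqrt\beta .$$
Take $T=u_L$ and $\lambda=1$. Each $u_j+u'_j$ takes $O(\sqrt\beta)$ values. Since $w'/\sqrt\beta\le w$, the last two terms lie in an interval of length $4w=M_2^{-1/2}$. Therefore
$$h(Z_q|T)\le\tfrac12L\ell-\tfrac12\log M_2+O(L)=-\log\mu+O(L).$$
The other two claims in (18) follow from $|u_L|\le\lceil\mu\rceil$ and (16).

*Momentum.* Here the alignment is shifted by one level. For $j\ge1$ we have $d_j/\sqrt\beta=d'_{j-1}$, so (17) for user 1 gives
$$\mathbb E\|d_jp_A/\sqrt\beta\|_*^2=O(1/\beta).$$
The same bound holds for $j=0$, since $d_0^2\,\mathbb Ep_A^2/\beta=4\pi^2/\beta$.

Write $d_jZ_p/2\pi=T_j+\varepsilon_j$, where $T_j$ is a nearest integer. By (17) for user 2, the triangle inequality, and $\mu^2\le\beta$,
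$$\mathbb E\varepsilon_j^2=O(1/\beta)\quad(j<L),\qquad \mathbb E\varepsilon_L^2=O(\mu^{-2}).$$
Since $d_j=\beta d_{j-1}$, we have $T_j-\beta T_{j-1}=\beta\varepsilon_{j-1}-\varepsilon_j$. This variable has second moment $O(\beta)$, so (19) gives $H(T_j|T_{j-1})\le\ell/2+O(1)$.

Take $T=T_0$ and $\lambda=2\pi$. Then
$$h(Z_p|T)\le\sum_{j=1}^LH(T_j|T_{j-1})+h(2\pi\varepsilon_L/d_L)\le\tfrac12L\ell-\log(\mu d_L)+O(L+1).$$
Since $d_L=\beta^{L/2}$, this is the second claim in (18). The first follows from $\mathbb ET^2=O(1+d_0^2M_2)=O(\mu^2)$, and the third from $|\varepsilon_0|\le1/2$.

### 3) The rates

By (18), $h(Z)\le H(T)+h(Z|T)\le O(L+1)$. Hence, for every $s>0$,
$$I(G_s;G_s+Z)\ge h(G_s)-h(Z)\ge\tfrac12\log s-O(L+1).$$
Adding the two quadratures gives the second bound of the lemma.

For $s=M_1/\beta\le\beta^L$, equations (18) and (19) give $H(T|G_s+Z)=O(1)$. Since $G_s$ is independent of $(Z,T)$,
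$$\begin{aligned}I(G_s;G_s+Z)&\ge I(G_s;G_s+Z|T)-H(T|G_s+Z)\\&\ge h(G_s)-h(Z|T)-O(1)\\&\ge\tfrac12\log(s\mu^2)-O(L+1).\end{aligned}$$
Adding the two quadratures and using $s\mu^2=M_1M_2/\beta^{L+1}$ gives the first bound. ∎

## Appendix E: Proof of Theorem 1

We have $r_0\le r^\star\le r_\infty$, so (5) gives a gap of $\ell+O(1)$. We show that the gap is also $O(k+1)$. The last assertion then follows from $\min(k,\ell)\le\sqrt{k\ell}$.

*Outer bound.* If $P_2\ge\beta^{k+1}$, then $P_1P_2/\beta^{k+1}\ge P_1$. If $P_1\ge\beta^{k+1}$, then $P_1P_2/\beta^{k+1}\ge P_s$, because $P_2\ge\beta^k$. In both cases $r^\star=r_\infty$, and (4) suffices.

Otherwise $P_1,P_2\in[\beta^k,\beta^{k+1})$, and the third entry in (9) is the minimum. Choose $\gamma$ with $\beta^{k+\gamma}=P_2$. Lemma 2 gives
$$R_1\le k\ell+\log^+\frac{P_1P_2}{\beta^{2k+1}}+4k+7=r^\star+4k+7 .$$
The other two constraints come from (4).

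*Inner bound.* Coherent states suffice if $\beta<100$. They also suffice if $P_1/\beta\ge P_2$, since then $r_0=r_\infty$. Assume that neither holds, so that $P_s=P_2$.

We first allow photon budgets $KP_1$ and $KP_2$, where $K\ge1$ is a sufficiently large absolute constant. Apply Lemmas 3 and 4 with $s_1=M_1/\beta$, $s_2=P_2$, and the following parameters.

- If $P_1P_2\ge\beta^{2k+1}$, take $L=k$ and $M_i=\min(P_i,\beta^{k+1})$. Then $M_1M_2/\beta^{k+1}$ equals $P_1P_2/\beta^{k+1}$ when both $P_i<\beta^{k+1}$, and equals $\min(P_1,P_2)$ otherwise.
- If $P_1P_2<\beta^{2k+1}$ and $k\ge1$, take $L=k-1$ and $M_1=M_2=\beta^k$. Then $M_1M_2/\beta^{L+1}=\beta^k$.

In both cases $\log(M_1M_2/\beta^{L+1})\ge r^\star$. We thus achieve $\mathcal P(r^\star)$ to within $O(k+1)$ bits. In the remaining case, $k=0$ and $r^\star=0$, so coherent states suffice.

It remains to remove the factor $K$. If some $N_i<K$, then $r_\infty-r_0=O(1)$ and there is nothing to prove. Otherwise, apply the construction with $N_i/K$ in place of $P_i$. This does not increase $k$, and it changes $\log P_2$ and $\log P_s$ by $O(1)$.

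It also changes $r^\star$ by only $O(1)$. Indeed, for fixed $k$, formula (9) is 1-Lipschitz in each $\log P_i$. At a boundary $\min(P_1,P_2)=\beta^j$, the formulas with $k=j-1$ and $k=j$ both equal $r_\infty$, so $r^\star$ is continuous there. ∎

## Appendix F: Proof of Theorem 2

In Appendix B we may now take every $\psi_Y$ to be a pure Gaussian state. Up to a displacement and a passive unitary, such a state is a product of squeezed vacua [15]. These operations do not change the entropy profile, and removing them does not increase the mean photon number.

A squeezed vacuum with $N$ photons has quadrature variances with product $1/4$ and sum $2N+1$. Its profile is therefore
$$g\!\left(\sqrt{(t+\tfrac12)^2+2tN}-\tfrac12\right),$$
which is increasing and concave in $N$. Average over modes and codewords. Then (13) and $c(t)-c(0)\le b(t)$ give (10). Taking $t=P_1/\beta$ and using (4) yields $R_1\le r_G+O(1)$.

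For achievability, coherent states suffice if $P_1/\beta\ge P_2$ or $r_G=0$. Otherwise put
$$\kappa_2=\min(P_2,\beta P_1),\qquad \kappa_1=\max(1,\kappa_2/\beta).$$
Let user $i$ use a squeezed vacuum with position variance $1/(2\kappa_i)$ and momentum variance $\kappa_i/2$. It has $O(P_i)$ photons. The noises satisfy $\operatorname{Var}Z_q\le1/\kappa_2$ and $\operatorname{Var}Z_p\le\kappa_2$, so
$$J(P_1/\beta)\ge\tfrac12\log(\kappa_2P_1/\beta)=r_G,\qquad J(P_2)\ge\log P_2 .$$
Apply Lemma 3, and remove the constant factor in the budgets as in Appendix E. ∎

## Appendix G: Proof of Theorem 3

We use the following theorem of Smolin, Verstraete and Winter [16]. For a pure state on finite-dimensional systems $F_1F_2F_3$, every $\epsilon>0$ and all large $n$, there is a measurement on $F_3^n$ that leaves $F_1^nF_2^n$ in pure states whose average entropy of entanglement is at least $n(\min\{S(F_1),S(F_2)\}-\epsilon)$.

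First let both inputs have bounded photon number, so that all systems are finite-dimensional. User 1 uses a finite pure-state ensemble indexed by $X$, whose average state is purified by $A'$. Let $\tau$ be a state of $B$, purified by $B'$. After the beam splitter, the state on $C,\ EA',\ B'$ is pure, and $S(EA')=S(CB')$.

Apply the theorem with $F_1=C$, $F_2=EA'$ and $F_3=B'$. Measuring $B'^n$ commutes with the beam splitter. It therefore defines an ensemble of pure states of $B^n$, indexed by the outcome $Y$, with average $\tau^{\otimes n}$ and
$$S(C^n|Y)\ge n\big(\min\{S(C),S(CB')\}-\epsilon\big).$$
User 2 uses this ensemble, and user 1 uses $n$ independent copies of its own. Since both inputs are pure given $X^n$ and $Y$,
$$S(C^n|X^nY)=S(E^n|X^nY)\le nS(E|X).$$
By (2), the following region is achievable:
$$\begin{aligned}R_1&\le\min\{S(C),S(CB')\}-S(E|X),\\R_2&\le S(C|X)-S(E|X),\\R_1+R_2&\le S(C)-S(E|X).\end{aligned}\tag{20}$$

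Choose $\tau$ to be a truncated thermal state of mean photon number at most $N_2$. For user 1, choose truncated coherent states whose Gaussian amplitudes are rounded toward zero on a finite grid. First remove the truncations, and then refine and enlarge the grid. The energies stay within the budgets, so all entropies in (20) converge. In the limit,
$$S(C)=g(N_C),\qquad S(C|X)=g((1-\eta)N_2),\qquad S(E|X)=g(\eta N_2).$$

The limiting channel from $B$ to $C$ is $\Lambda_{1-\eta}\circ\mathcal N_{N_1/\beta}$. It is entanglement breaking because $N_1\ge\beta$. The state on $CB'$ is then separable, so $S(CB')\ge S(C)$. The first constraint in (20) is thus implied by the third, which proves the inner bound.

The gap follows from $g(N_2)\le g((1-\eta)N_2)+g(\eta N_2)$. The limit follows from this gap and (4). ∎

## Appendix H: Proof of Theorem 4

Use the notation of Appendix B and write $\chi=k\ell-\delta$. We show that $\delta\ge(k-21)/2$ for every code. We may assume $\delta\le k$.

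By data processing, the increments of $a,b,c$ over intervals of a fixed length are nonincreasing. These nondecreasing functions are therefore concave on $(0,\infty)$. Define, almost everywhere,
$$f_A(x)=\frac{d}{dx}a(2^x),\qquad f_B(x)=\frac{d}{dx}b(2^x),\qquad f_C(x)=\frac{d}{dx}c(2^x).$$
By (12), the function $e=f_A+f_B-2f_C$ is nonnegative.

*Step 1: the three profiles are close.* Let $\Omega=[-k\ell,(k-1)\ell]$. Equation (13) at $t=\beta^{k-1}$ and equation (14) at $t=\beta^{-k}$ give
$$\int_\Omega f_C\ge k\ell-\delta-7 .\tag{21}$$
Each of $\int_\Omega f_A$ and $\int_\Omega f_B$ is at most $g(2\beta^k)\le k\ell+3$. Hence
$$\int_\Omega e\le2\delta+20 .\tag{22}$$

*Step 2: $f_C$ can increase only slowly.* Fix the codewords, and add independent noises of variances $\beta t$ and $t$ to $A$ and $B$. Then displace $A$ by $\sqrt\beta\,U$ and $B$ by the same $U$, where $U$ is Gaussian with variance $\epsilon$ in each quadrature. The output has noise variance $2(1-\eta)t$ and displacement $2\sqrt{1-\eta}\,U$.

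Given $U$, the inputs are in a product state, so $I(U;C)\le I(U;A)+I(U;B)$. Averaging over codewords gives
$$c(2t+4\epsilon)-c(2t)\le a(t+\epsilon)-a(t)+b(t+\epsilon)-b(t).$$
Letting $\epsilon\to0$ yields $4c'(2t)\le a'(t)+b'(t)$. Equivalently,
$$f_C(x+1)\le f_C(x)+e(x)/2\quad\text{almost everywhere}.\tag{23}$$

Put $\nu_j=\nu([j,j+1])=\int_{j\ell}^{(j+1)\ell}f_C$, and split the indices into
$$\mathcal E=\{-k,-k+2,\dots,k-2\},\qquad \mathcal O=\{-k+1,-k+3,\dots,k-3\}.$$
Since $\ell$ is an integer, iterating (23) $\ell$ times and integrating gives
$$\nu_{j+1}-\nu_j\le\frac\ell2\int_{j\ell}^{(j+2)\ell}e .$$
For $j\in\mathcal O$, these integration intervals lie in $\Omega$ and do not overlap. By (22),
$$\sum_{j\in\mathcal O}(\nu_{j+1}-\nu_j)\le\ell(\delta+10).\tag{24}$$

*Step 3: a rate close to $k\ell$ forces oscillation.* By (15), both $\nu_j+\nu_{-1-j}$ and $\nu_j+\nu_{-3-j}$ are at most $\ell+4$.

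Fix $i\in\mathcal E$. Pair each $j\in\mathcal E$ with $-1-j$ if $j>i$, and with $-3-j$ if $j<i$. These $k-1$ pairs use every index of $\mathcal E\cup\mathcal O$ except $i$ exactly once. Equation (21) then gives
$$\nu_i\ge k\ell-\delta-7-(k-1)(\ell+4)=\ell-\delta-4k-3 .$$
For $j\in\mathcal O$ we have $-1-j\in\mathcal E$, and so $\nu_j\le\delta+4k+7$.

Each of the $k-1$ terms in (24) is therefore at least $\ell-2\delta-8k-10$. This is at least $\ell/2$, because $\ell=40k$ and $\delta\le k$. Hence $(k-1)/2\le\delta+10$, as required. ∎
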